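\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry,tikz,enumitem,titlesec}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\titleformat{\section}{\centering\bfseries\scshape\Large}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries\scshape\large}{\thesubsection}{1em}{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\NN}{\mathbb{N}}

\title{\textsc{\bfseries Simpler counterexamples on strong maximality and minimality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hollom and Randall Shaw showed that a $3$-uniform hypergraph need not have a
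strongly maximal matching or a strongly minimal edge-cover. We give short,
direct proofs of both results. Each example is built from one path of every odd
length, and any matching or cover can be improved by altering at most two of the
paths. We also deduce their theorem on strongly minimal colourings, and shorten
their solution to a problem of Tardos.
\end{abstract}

\section{Introduction}

Cardinality is a poor way to compare infinite matchings, since adding an edge to
one does not change its size. It is more informative to ask whether some of its
edges can be traded for a greater number of others.

A \emph{matching} of a hypergraph is a set of pairwise disjoint edges, and an
\emph{edge-cover} is a set of edges whose union contains every vertex. A matching
$M$ is \emph{strongly maximal} if $|M'\setminus M|\le|M\setminus M'|$ for all
matchings $M'$. An edge-cover $C$ is \emph{strongly minimal} if
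$|C\setminus C'|\le|C'\setminus C|$ for all edge-covers $C'$. Thus, to show that a
matching is not strongly maximal, it is enough to produce another matching by
deleting finitely many edges and inserting more than were deleted. The same holds
for edge-covers, with fewer inserted than deleted.

Every graph has a strongly maximal matching (see \cite[Theorem 1.3]{ABGS08}). For
hypergraphs with finite edges, the existence of strongly maximal matchings and
strongly minimal edge-covers was raised by Aharoni \cite{Aha91} and by Aharoni and
Korman \cite{AK92}. The counterexamples of Ahlswede and Khachatrian \cite{AK96} and
of van der Zypen \cite{vdZ22} have arbitrarily large edges, and so do not touch the
following conjecture of Aharoni, Berger, Georgakopoulos, and Spr\"ussel
\cite{ABGS08}.

\begin{conjecture}\label{conj:main}
If a hypergraph has no isolated vertices and its edge sizes have a finite upper
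bound, then it has both a strongly maximal matching and a strongly minimal
edge-cover.
\end{conjecture}

Hollom and Randall Shaw \cite{HRS26} refuted both halves of
Conjecture~\ref{conj:main}. The purpose of this note is to give simpler proofs of
their two theorems.

\begin{theorem}\label{thm:matching}
Some $3$-uniform hypergraph $H_1$ has no strongly maximal matching.
\end{theorem}

\begin{theorem}\label{thm:cover}
Some $3$-uniform hypergraph $H_2$ without isolated vertices has no strongly
minimal edge-cover.
\end{theorem}

A \emph{colouring} of a graph is a family of independent sets, called
\emph{classes}, which covers the vertices. Strong minimality is defined as for
edge-covers. As in \cite{HRS26}, the example for edge-covers also disproves a
conjecture on colourings from \cite{ABGS08}. The proof applies whether or not the
classes are required to be disjoint.

\begin{theorem}\label{thm:colouring}
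Some graph $G$ has no strongly minimal colouring.
\end{theorem}

The last theorem of \cite{HRS26} answers a question of Tardos
\cite[Problem 10.4]{AB09}, and we give a shorter proof of this too. The empty
matching, which has no edge to delete, must of course be excluded.

\begin{theorem}\label{thm:tardos}
There is a hypergraph $H_3$ with finite edges in which every non-empty matching
$M$ admits a matching $M'$ with $|M\setminus M'|=1$ and $|M'\setminus M|=2$.
\end{theorem}

Section~\ref{sec:gadget} contains the one counting fact that we need, and the four
theorems are proved in Section~\ref{sec:proofs}. These proofs use no outside
results.

\subsection{Known counterexamples}

The proofs of Theorems~\ref{thm:matching} and~\ref{thm:cover} in \cite{HRS26} are
reductions. They start from the hypergraphs of \cite{AK96} and \cite{vdZ22}, and
substitute a path-like gadget for every edge. A supposedly optimal matching or
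cover is shown to have a restricted form on each gadget, projected to the original
hypergraph, and improved there. The improvement is then lifted back, with repairs
to the other gadgets that it affects. A separate step makes the hypergraph uniform.

We keep the gadget, which is due to Hollom and Randall Shaw, but need no
reduction. The point is to attach the gadgets to the \emph{nested} sets
$\{x_1,\dots,x_n\}$, so that a longer gadget can take over all the work of a
shorter one. These sets are the standard example of a hypergraph with no
inclusion-minimal cover (see Banakh and van der Zypen \cite{BZ19}). For covers,
the result is essentially a small part of the hypergraph in \cite{HRS26}, and we
borrow from there the use of one common vertex to fill up the short edges.

For matchings, nested sets seem useless, since any two of them meet. The new idea
is to join each gadget to the vertices $x_i$ by pendant edges. This reverses its
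role: instead of gaining one edge by occupying all of $x_1,\dots,x_n$, a matching
gives up one edge for the right to use any of them. Paying this price twice is
wasteful, while paying it at most once leaves almost every $x_i$ unused.

\section{The gadget}\label{sec:gadget}

Throughout, $\NN=\{1,2,\dots\}$. For $n\in\NN$, let $P_n$ be the path consisting of
the $2n-1$ triples
\[
  e_{n,j}=\{v_{n,j-1},\,u_{n,j},\,v_{n,j}\},\qquad 1\le j\le 2n-1.
\]
We call $e_{n,j}$ \emph{odd} or \emph{even} according to the parity of $j$, so
$P_n$ has $n$ odd edges and $n-1$ even edges.

\begin{lemma}\label{lem:path}
Let $S$ be a set of edges of $P_n$.
\begin{enumerate}
\item If $S$ omits an odd edge and contains at most one of any two consecutive
edges, then $|S|\le n-1$.
\item If $S$ contains an odd edge and contains at least one of any two consecutive
edges, then $|S|\ge n$.
\end{enumerate}
\end{lemma}

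\begin{proof}
Set aside the odd edge in question. The remaining edges split into $n-1$ pairs of
consecutive edges.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Strongly maximal matchings}

To form $H_1$, take the paths $P_1,P_2,\dots$ to be vertex-disjoint, take new
vertices $x_i,y_i$ for $i\in\NN$, and add the \emph{links}
\[
  f_{n,i}=\{u_{n,2i-1},\,x_i,\,y_i\},\qquad 1\le i\le n,
\]
as in Figure~\ref{fig:path}. The only edges meeting a link $f_{n,i}$ are the odd
edge $e_{n,2i-1}$ and the links through $x_i$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.7]
  \foreach \i in {1,2,3}{
    \filldraw[fill=black!20] (2*\i-2,0)--(2*\i-1,0)--(2*\i-1.5,0.9)--cycle;
    \draw[blue,dashed] (2*\i-1.5,0.9)--(2*\i-1.8,1.8)--(2*\i-1.2,1.8)--cycle;
    \node[above] at (2*\i-1.8,1.8) {$x_{\i}$};
    \node[above] at (2*\i-1.2,1.8) {$y_{\i}$};
  }
  \foreach \i in {1,2}
    \filldraw[fill=red!20] (2*\i-1,0)--(2*\i,0)--(2*\i-0.5,-0.9)--cycle;
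\end{tikzpicture}
\caption{The path $P_3$ in $H_1$, with odd edges grey, even edges red, and links
dashed. Only the vertices $x_i$ and $y_i$ are shared with the rest of $H_1$.}
\label{fig:path}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Let $M$ be a matching of $H_1$. Call $P_n$ \emph{open} if $M$ omits one of its odd
edges. In that case $|M\cap P_n|\le n-1$, by Lemma~\ref{lem:path}(i). Note that
$M$ can contain a link $f_{n,i}$ only if $P_n$ is open.

Suppose that at most one path is open. Then $M$ has only finitely many links, so
we may choose $n\ge2$ such that $P_n$ is not open and $M$ covers neither $x_{n-1}$
nor $x_n$. Replace the $n$ odd edges of $P_n$ by its $n-1$ even edges and the two
links $f_{n,n-1}$ and $f_{n,n}$. This gives a matching, and gains an edge.

Otherwise, two paths $P_m$ and $P_n$ are open, with $m<n$. First replace
$M\cap P_n$ by the $n-1$ even edges of $P_n$, which loses nothing. No odd edge of
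$P_n$ is now in use, so we may replace each link $f_{m,i}\in M$ by $f_{n,i}$. No
link attached to $P_m$ is now in use, so we may replace $M\cap P_m$ by the $m$ odd
edges of $P_m$, which gains at least one edge.

In either case, $M$ is not strongly maximal.
\end{proof}

\subsection{Strongly minimal edge-covers}

To form $H_2$, take the paths $P_n$ for $n\ge2$ and identify some of their
vertices. Each $u_{n,2i-1}$ becomes a vertex $x_i$ that does not depend on $n$,
and all of the vertices $u_{n,2i}$, $v_{n,0}$, $v_{n,2n-1}$ become a single vertex
$z$. The edges of $H_2$ are therefore the triples
\[
  e_{n,2i-1}=\{v_{n,2i-2},\,x_i,\,v_{n,2i-1}\}\quad(1\le i\le n),\qquad
  e_{n,2i}=\{v_{n,2i-1},\,z,\,v_{n,2i}\}\quad(1\le i<n).
\]
For $1\le j\le2n-2$, the \emph{interior} vertex $v_{n,j}$ lies in $e_{n,j}$ and
$e_{n,j+1}$ and in no other edge. No vertex is isolated.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
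Let $C$ be an edge-cover of $H_2$. Each $x_i$ lies only in odd edges of paths
$P_n$ with $n\ge i$, so $C$ contains odd edges of infinitely many paths. Fix two of
these, $P_m$ and $P_n$, with $m<n$. As $C$ covers the interior vertices, it
contains at least one of any two consecutive edges. Hence, by
Lemma~\ref{lem:path}(ii), it has at least $m+n$ edges in $P_m\cup P_n$.

Replace these by the $m-1$ even edges of $P_m$ and the $n$ odd edges of $P_n$. The
former cover the interior vertices of $P_m$, and the latter cover those of $P_n$
together with $z,x_1,\dots,x_n$. So every vertex of the two paths is still covered
and we have saved an edge. Thus $C$ is not strongly minimal.
\end{proof}

\subsection{Strongly minimal graph colourings}

Let $G$ be the graph on $V(H_2)\setminus\{z\}$ in which two vertices are adjacent
if no edge of $H_2$ contains both. Then $e\setminus\{z\}$ is independent for every
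edge $e$ of $H_2$. Conversely, every independent set lies in an edge of $H_2$.
Indeed, it contains at most one $x_i$ and at most two interior vertices, and two
such interior vertices are consecutive on one path. If it contains both $x_i$ and
an interior vertex of $P_n$, then it lies in $e_{n,2i-1}$, the only edge of $P_n$
through $x_i$. The other cases are immediate.

\begin{proof}[Proof of Theorem~\ref{thm:colouring}]
Take any colouring of $G$. If two classes lie in a common edge of $H_2$, then
merging them saves a class. Otherwise, extend the classes to distinct edges of
$H_2$. These form an edge-cover, since both edges through $v_{2,1}$ contain $z$.
The preceding proof finds finitely many of them, say $k$, whose union is covered
by fewer than $k$ edges. The union of the corresponding $k$ classes can therefore
be partitioned into fewer than $k$ independent sets, and so the colouring is not
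strongly minimal.
\end{proof}

\subsection{The problem of Tardos}

We adapt the $\Gamma$-shaped edges of \cite{HRS26}, arranging their columns in a
binary tree rather than along a line. Let $H_3$ have vertex set $\NN\times\NN$ and
edges
\[
  g_{x,y}=\{(x,1),\dots,(x,y)\}\cup\{(2x,y),(2x+1,y)\},\qquad x,y\in\NN.
\]
We say that $g_{x,y}$ has \emph{position} $x$ and \emph{height} $y$. Edges with the
same position meet. For $x<x'$, the edges $g_{x,y}$ and $g_{x',y'}$ meet exactly
when $x'\in\{2x,2x+1\}$ and $y'\ge y$.

\begin{proof}[Proof of Theorem~\ref{thm:tardos}]
Let $g_{x,y}$ be an edge of least height in a non-empty matching $M$. Then $M$ has
no edge in position $2x$ or $2x+1$, since such an edge would meet $g_{x,y}$. Choose
$h$ greater than the heights of the at most four edges of $M$ in positions
$4x,\dots,4x+3$. The edges $g_{2x,h}$ and $g_{2x+1,h}$ are disjoint and meet no
edge of $M$ other than $g_{x,y}$, so they may replace it.
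\end{proof}

\section{Concluding remarks}

Using nested sets has a further consequence. Call an infinite graph \emph{perfect}
if all its finite induced subgraphs are perfect.

\begin{proposition}
The graph $G$ is perfect, and its independent sets have size at most $3$.
\end{proposition}

\begin{proof}
The bound on independent sets was shown above. By the strong perfect graph theorem
\cite{CRST06}, it remains to show that neither $G$ nor its complement
$\overline G$ has an induced odd cycle of length at least $5$.

Consider an induced cycle of length at least $4$ in $\overline G$. The neighbours
of $x_i$ on any one path are consecutive, so the cycle contains at least two of the
vertices $x_i$. These cut it into runs of interior vertices. As there are no
chords, a run joining $x_i$ to $x_j$, with $i<j$, has the form
$v_{n,2i-1},\dots,v_{n,2j-2}$. It has an even number of vertices, and it contains a
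neighbour of every $x_k$ with $i<k<j$, so no such $x_k$ is on the cycle. Hence both
runs leaving the $x_i$ of least index lead to the same $x_j$, and the cycle has
even length.

This also excludes induced $5$-cycles in $G$, as they are self-complementary. On an
induced cycle of length at least $7$ in $G$, each vertex has at least four
non-neighbours. But an interior vertex has at most three non-neighbours in $G$, and
the $x_i$ form a clique, so there is no such cycle.
\end{proof}

Aharoni and Loebl \cite{AL95} (see also \cite{Aha22}) conjectured that a perfect
graph with no infinite independent set has a partition into independent sets and a
clique meeting every part. Hollom's counterexample to the Aharoni--Korman
conjecture \cite{Hol24} already shows this to be false. Such a partition is a
strongly minimal colouring, since the clique vertices in any deleted classes need
distinct new classes. So $G$ shows that the conjecture fails even when independent
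sets have size at most $3$.

Finally, the exchanges used for $H_1$ and $H_2$ involve unboundedly many edges,
while $H_3$ has unboundedly large edges. Our examples therefore do not settle the
questions asked in \cite{HRS26} about trading one edge for two, or two for one,
when the edge size is bounded.

\end{document}
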